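\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Existence and uniqueness for scalar BSDEs with arbitrary\\ nonnegative terminal data: the damped case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan and Hu showed that a scalar backward stochastic differential equation (BSDE) with Lipschitz generator is well posed under a critical moment condition on the terminal value. When a damping term $-y^q$, $q>1$, is added, Popier's construction gives a minimal solution for every terminal value $\xi\in[0,\infty]$. Whether this solution reaches $\xi$, and in what sense it is unique, has been known only in special cases. We answer both questions in the Brownian filtration and classify all nonnegative solutions. Every solution has a terminal datum, which is a measure on path space. For a Lipschitz generator with damping, every admissible datum determines exactly one solution. We also give a necessary and sufficient condition for $\xi$ to be the almost sure limit of a solution. Both the admissible data and this condition depend on the generator only through $q$.
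\end{abstract}

\section{Introduction}

Throughout, $d\ge1$ is an integer, $T>0$ and $q>1$ are real numbers, and $p:=q/(q-1)$. We work on $\Omega:=C([0,T);\R^d)$ with the Wiener measure $\PP$ and the coordinate process $B$. The filtration generated by $B$ is $(\F^0_t)_{t<T}$, its usual augmentation is $(\F_t)_{t\le T}$, and $\E_t:=\E[\,\cdot\,|\F_t]$. We put $0\cdot\infty:=0$. The letter $C$ stands for constants which may change from line to line.

Two spaces will be used. The first, $\W$, consists of the bounded nonnegative adapted processes
$$
X_t=X_0+\int_0^t\dot X_s\dd s\qquad\text{with}\qquad \E\int_0^T|\dot X_s|^p\dd s<\infty .
$$
It is stable under products. The second, $\B$, consists of the bounded nonnegative random variables $\zeta$ with
\begin{equation}\label{eq:besov}
\int_0^T\frac{\E|\zeta-\E_t\zeta|^p}{(T-t)^p}\dd t<\infty .
\end{equation}

Our subject is the BSDE
\begin{equation}\label{eq:bsde}
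Y_s=Y_t+\int_s^tg(u,Y_u,Z_u)\dd u-\int_s^tZ_u\cdot\mathrm{d}B_u,\qquad 0\le s\le t<T .
\end{equation}
The generator $g(\omega,t,y,z)$ is defined for $y\ge0$ and $z\in\R^d$, progressively measurable, and continuous in $(y,z)$. A \emph{solution} is a progressively measurable pair $(Y,Z)$ satisfying \eqref{eq:bsde} such that $Y$ is continuous and nonnegative and, for every $t<T$, $Y$ is of class (D) on $[0,t]$ and $\int_0^t|Z_u|^2\dd u<\infty$. Nothing is required at time $T$. We often write $Y$ for the pair.

We use a growth assumption and a Lipschitz assumption, both understood $\mathrm{d}\PP\times\mathrm{d}t$-a.e.
\begin{itemize}
\item[(H1)] $g(t,0,0)\ge0$, and there are $c,K>0$ and $1<r<2q/(q+1)$ such that
$$
-K(1+y^q+|z|^r)\le g(t,y,z)\le K(1+|z|^r)-cy^q .
$$
\item[(H2)] $g(t,y,z)=h(t,y,z)-\eta_ty^q$, where $\eta$ takes its values in an interval $[\underline\eta,\overline\eta]\subset(0,\infty)$, the process $h(\cdot,0,0)$ is bounded and nonnegative, and
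$$
|h(t,y,z)-h(t,y',z')|\le\beta|y-y'|+\gamma|z-z'| .
$$
\end{itemize}
Assumption (H2) implies (H1). No convexity is imposed.

Without damping, the Lipschitz equation is well posed for terminal values in $L^k$, $k>1$ \cite{PP,BDHPS}. Hu and Tang \cite{HT} and Buckdahn, Hu and Tang \cite{BHT} lowered this to $L\exp(\lambda\sqrt{2\log(1+L)})$ with $\lambda>\gamma\sqrt T$, and $\lambda<\gamma\sqrt T$ is not enough \cite{HT}. Fan and Hu \cite{FH} reached $\lambda=\gamma\sqrt T$; later developments are surveyed in \cite{FHT}. The theorem of \cite{FH} needs only one-sided bounds in $y$, so it applies under (H2), but it makes no use of the damping. Behind these moment conditions are two questions. Exactly which random variables are terminal values of solutions? And what information at time $T$ determines a solution?

For damped generators these questions go back to Popier \cite{Po}. For any $\xi\in[0,\infty]$, the solutions with terminal values $\xi\wedge j$ increase to a minimal solution with $\liminf_{t\to T}Y_t\ge\xi$. This solution gives the value of optimal liquidation problems \cite{AJK,KP}. To decide whether $\lim_{t\to T}Y_t=\xi$ is known as the \emph{continuity problem}. Positive answers have been obtained for functions of a diffusion at time $T$ \cite{Po}, for events defined by exit times \cite{SKP,APS}, and for smooth path functionals \cite{MP}, under further conditions on $q$ or on the underlying process. A counterexample with jumps is given in \cite{CDP}. Uniqueness has been studied mainly for $\xi\equiv\infty$; see \cite{GP}. To the best of our knowledge, no necessary and sufficient condition and no description of all solutions was available. For the Laplacian with power absorption, positive solutions have been classified by Mselati \cite{Ms} and Marcus \cite{Ma}, following Dynkin and Kuznetsov \cite{DK}. The heat equation is treated in \cite{MV,GV}. Those proofs rely on the analysis of the particular operator and do not apply to path-dependent equations.

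We answer both questions for damped generators. Theorem \ref{thm:main} shows that the right terminal condition is
\begin{equation}\label{eq:datum}
\lim_{t\to T}\E[Y_tX_t^p]=\int_\Omega X_T^p\dd\mu\qquad\text{for all }X\in\W,
\end{equation}
where $\mu$ is a possibly infinite measure on $\Omega$. Every solution satisfies \eqref{eq:datum} for some $\mu$ in an explicit class. Under (H2), each $\mu$ in this class gives exactly one solution. The class contains $\xi\PP$ for every $\xi\in[0,\infty]$. Theorem \ref{thm:limit} solves the continuity problem: under (H1), there is a solution with $Y_t\to\xi$ a.s.\ if and only if
\begin{equation}\label{eq:crit}
\text{some }\zeta\in\B\text{ satisfies}\quad\{\zeta>0\}=\{\xi<\infty\}\ \text{a.s.}\quad\text{and}\quad\E[\xi\zeta^p]<\infty .
\end{equation}
In particular, any amount of damping replaces the critical space of \cite{FH} by $L^1$. Beyond $L^1$, attainment is not decided by the law of $\xi$. We do not treat solutions that change sign or filtrations with jumps.

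For the existence, we follow \cite{FH} and look for a convex test function whose second derivative absorbs the dependence on $z$. Thanks to the damping, its slope can be kept arbitrarily close to $1$; functions of this kind are used for measure data in \cite{BG}. We combine it with the weights $X^p$, which come from the control problem of \cite{AJK} and play the role of the test functions of \cite{MV,Po}. To find $\mu$, we factor a function of $Y$ into a martingale and an increasing process, and apply a pathwise inequality under the F\"ollmer measure \cite{Fo} of the martingale. Measures are identified when they give the same right-hand side in \eqref{eq:datum}, as are the capacitary measures of Dal Maso and Mosco \cite{DM}.

For the uniqueness, we use the weight $X^p=\exp(-\kappa\int_0^\cdot\eta_sY_s^{q-1}\dd s)$, built from the exponential functional that underlies the fine trace of \cite{DK}. If $\kappa>1$, it makes the left-hand side of \eqref{eq:datum} finite. If $\kappa<q$, it leaves some damping in the equation for the difference of two solutions. Since $q>1$, both can be arranged.

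\section{Existence and uniqueness}

Let $Q$ be a finite Borel measure on $\Omega$ which is absolutely continuous with respect to $\PP$ on $\F^0_t$ for every $t<T$. Its density process $m$ is a nonnegative martingale on $[0,T)$. Conversely, by Kolmogorov's extension theorem, every such martingale comes from exactly one $Q$. We always use $(\F^0_t)$-progressive versions of processes, so that almost sure statements about the intervals $[0,t]$, $t<T$, also hold $Q$-a.e.

We say that $Q$ has \emph{finite energy} if $\E\int_0^Tm_t^q\dd t<\infty$. In that case, for $X\in\W$,
$$
\int_\Omega\int_0^T|\dot X_t|\dd t\dd Q=\E\int_0^Tm_t|\dot X_t|\dd t<\infty,
$$
so $X_T=\lim_{t\to T}X_t$ exists $Q$-a.e. Define
$$
\M:=\{\theta Q:\ Q\text{ has finite energy and }\theta:\Omega\to[0,\infty]\text{ is Borel}\}.
$$
Since $\PP$ has finite energy, $\xi\PP\in\M$ for every random variable $\xi\in[0,\infty]$. A solution $Y$ has the \emph{terminal datum} $\mu\in\M$ if \eqref{eq:datum} holds.

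\begin{thm}\label{thm:main}
Let $g$ satisfy {\rm(H1)}.
\begin{itemize}
\item[(i)] Every solution has a terminal datum in $\M$.
\item[(ii)] For every random variable $\xi\in[0,\infty]$ there is a solution with terminal datum $\xi\PP$.
\end{itemize}
If $g$ satisfies {\rm(H2)}, then moreover:
\begin{itemize}
\item[(iii)] For every $\mu\in\M$ there is exactly one solution $Y^\mu$ with terminal datum $\mu$. We have $Y^\mu\le Y^{\mu'}$ if and only if $\int X_T^p\dd\mu\le\int X_T^p\dd\mu'$ for all $X\in\W$.
\end{itemize}
\end{thm}

We begin with the test function. As $r<2q/(q+1)$, we can fix $\alpha$ with $1<\alpha<q(2-r)/r$. For $|\eps|\le1/2$ put
$$
\varphi_\eps(y):=y-\eps\int_0^y(1+x)^{1-\alpha}\dd x,\qquad y\ge0 .
$$

\begin{lem}\label{lem:phi}
\begin{itemize}
\item[(i)] If $\eps>0$, then $\varphi_\eps$ is convex and $1-\eps\le\varphi_\eps'\le1$. The function $\varphi_{-1/2}$ is concave and $1\le\varphi'_{-1/2}\le3/2$. In all cases $\varphi_\eps(y)/y\to1$ as $y\to\infty$.
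\item[(ii)] For $\eps\ne0$ and $L,\delta>0$ there is a constant $C$ such that, for all $(y,z)$,
$$
L(1+y+|z|^r)\le\tfrac12|\varphi_\eps''(y)|\,|z|^2+\delta y^q+C .
$$
\end{itemize}
\end{lem}

\begin{proof}
Assertion (i) is immediate. Since $|\varphi_\eps''(y)|=|\eps|(\alpha-1)(1+y)^{-\alpha}$, Young's inequality gives
$$
L|z|^r\le\tfrac12|\varphi_\eps''(y)|\,|z|^2+C(1+y)^{\alpha r/(2-r)} .
$$
Assertion (ii) follows because $\alpha r/(2-r)<q$.
\end{proof}

Below, an inequality between differentials of semimartingales means that the local martingale parts agree and the finite variation parts are ordered. The letter $M$ denotes a local martingale.

\begin{pro}\label{pro:est}
Let $t\le T$, and let $W\ge0$ be a continuous semimartingale of class {\rm(D)} on $[0,t]$ with
$$
\math{d}W_u\ge\big(cW_u^q-K(1+|H_u|^r)\big)\dd u+H_u\cdot\mathrm{d}B_u .
$$
There are constants $\Lambda$ and $C_\eps$, independent of $W$ and $t$, such that for $s<t$, $0<\eps\le1/2$ and $X\in\W$,
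\begin{equation}\label{eq:KO}
W_s\le\Lambda(t-s)^{-1/(q-1)}
\end{equation}
and
\begin{equation}\label{eq:weighted}
(1-\eps)W_sX_s^p+\E_s\int_s^t\Big(\frac c8W_u^q+|H_u|^r\Big)X_u^p\dd u
\le\E_s[W_tX_t^p]+C_\eps\E_s\int_s^t(X_u^p+|\dot X_u|^p)\dd u .
\end{equation}
\end{pro}

\begin{proof}
It\^o's formula and Lemma \ref{lem:phi}, with $L=K+1$ and $\delta=c/4$, give
\begin{equation}\label{eq:ito}
\mathrm{d}\varphi_\eps(W_u)\ge\Big(\frac c4W_u^q+|H_u|^r-C_\eps\Big)\dd u+\mathrm{d}M_u .
\end{equation}
Let $w(u):=\lambda(t-u)^{-1/(q-1)}$, with $\lambda$ so large, independently of $t\le T$, that $w'\le\frac c4w^q-C_{1/2}$ on $[0,t)$. By \eqref{eq:ito}, the inequality $\varphi_{1/2}(W)\le W$ and Tanaka's formula, $(\varphi_{1/2}(W)-w)^+$ is a local submartingale on $[0,t)$. It is of class (D) and tends to $0$ at $t$, so it vanishes. This proves \eqref{eq:KO} with $\Lambda=2\lambda$.

Next apply the product rule to $\varphi_\eps(W)X^p$. Since $(p-1)q=p$, Young's inequality gives
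\begin{equation}\label{eq:young}
pWX^{p-1}|\dot X|\le\frac c8W^qX^p+C|\dot X|^p .
\end{equation}
Localizing, and using $(1-\eps)W\le\varphi_\eps(W)\le W$, the class (D) property and monotone convergence, we obtain \eqref{eq:weighted}.
\end{proof}

Under (H1), Proposition \ref{pro:est} applies to every solution on every interval $[0,t]$, $t<T$. Hence all solutions satisfy
\begin{equation}\label{eq:KO2}
Y_t\le\Lambda(T-t)^{-1/(q-1)},\qquad t<T .
\end{equation}
For $s<T$ we write $\chi_s(t):=(t-s)^+/(T-s)$.

\begin{pro}\label{pro:trace}
Assume {\rm(H1)}. Let $Y$ be a solution and $X\in\W$.
\begin{itemize}
\item[(i)] The limit $\Tr_Y(X):=\lim_{t\to T}\E[Y_tX_t^p]$ exists in $[0,\infty]$.
\item[(ii)] If solutions $Y^j$ increase to $Y$, then $\Tr_{Y^j}(X)$ increases to $\Tr_Y(X)$.
\item[(iii)] If $\Tr_Y(X)<\infty$, there is a martingale $n$ on $[0,T)$ such that $\E|Y_tX_t^p-n_t|\to0$ as $t\to T$, and
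$$
\E[\one_Gn_s]=\Tr_Y(\one_G\chi_sX),\qquad s<T,\ G\in\F_s .
$$
\end{itemize}
\end{pro}

\begin{proof}
By \eqref{eq:weighted},
\begin{equation}\label{eq:almostmon}
(1-\eps)\E[Y_sX_s^p]\le\liminf_{t\to T}\E[Y_tX_t^p]+C_\eps\E\int_s^T(X_u^p+|\dot X_u|^p)\dd u .
\end{equation}
Letting $s\to T$ and then $\eps\to0$ proves (i). For (ii), apply \eqref{eq:almostmon} to $Y^j$ and let $j\to\infty$, $s\to T$ and $\eps\to0$, in this order. This gives $\Tr_Y(X)\le\sup_j\Tr_{Y^j}(X)$, and the reverse inequality is clear.

If $\Tr_Y(X)<\infty$, then $\E\int_0^T(Y^q+|Z|^r)X^p\dd u<\infty$ by \eqref{eq:weighted}. By (H1) and \eqref{eq:young}, the drift $\pi:=-g(\cdot,Y,Z)X^p+pYX^{p-1}\dot X$ of $YX^p$ is integrable on $\Omega\times[0,T]$. In view of \eqref{eq:KO2}, $n_t:=Y_tX_t^p+\E_t\int_t^T\pi_u\dd u$ is a martingale on $[0,T)$, and $\E|Y_tX_t^p-n_t|\to0$. Finally,
$\E[\one_Gn_s]=\lim_{t\to T}\E[\one_GY_tX_t^p]=\Tr_Y(\one_G\chi_sX)$.
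\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $Y$ be a solution and put $U_t:=1+\varphi_{1/2}(Y_t)+(C_{1/2}+1)t$, with the constant of \eqref{eq:ito}. Then $1+Y/2\le U\le C(1+Y)$. Moreover $\mathrm{d}U=b\dd t+\mathrm{d}M$, where $b\ge\frac c4Y^q+1\ge c_1U^q$ for some $c_1>0$. Define
$$
A_t:=\int_0^t\frac{b_u}{U_u}\dd u,\qquad m_t:=U_te^{-A_t} .
$$
The positive local martingale $m$ is bounded on each $[0,t]$, $t<T$. It is therefore the density process of a finite measure $Q$. Since $\mathrm{d}A\ge c_1U^{q-1}\dd t$, we have, $Q$-a.e.,
\begin{equation}\label{eq:tail}
\int_t^Tm_u^{q-1}\dd u\le\frac1{c_1}\int_t^Te^{-(q-1)A_u}\dd A_u\le Ce^{-(q-1)A_t} .
\end{equation}
Hence $\E\int_0^Tm_u^q\dd u=\int_\Omega\int_0^Tm_u^{q-1}\dd u\dd Q<\infty$, and $Q$ has finite energy.

Under $Q$, the process $1/m$ is a positive martingale with integral $1$. It converges $Q$-a.e.\ to some $\ell\in L^1(Q)$. Thus $1/U=e^{-A}/m$ converges, and $Y$ has a limit in $[0,\infty]$, $Q$-a.e. On $\{A_T=\infty\}$ this limit is infinite, so $Y/U\to1$ there. It follows that
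$$
\theta:=\lim_{t\to T}\frac{Y_t}{m_t}=\lim_{t\to T}\frac{Y_t}{U_t}\,e^{A_t}\in[0,\infty]
$$
exists $Q$-a.e. From $e^{A_t}=U_t/m_t\le C(1+Y_t)/m_t$ we get $e^{A_T}\le C(\ell+\theta)$. Therefore
\begin{equation}\label{eq:dom}
Y_t/m_t\le2e^{A_t}\le C(\ell+\theta),\qquad t<T .
\end{equation}

Let $X\in\W$ and $I_t:=\int_t^Tm_u^{-1}|\dot X_u|^p\dd u$. Then $\int I_t\dd Q=\E\int_t^T|\dot X_u|^p\dd u\to0$ as $t\to T$. H\"older's inequality and \eqref{eq:tail} give, $Q$-a.e.,
$$
|X_T-X_t|^p\le I_t\Big(\int_t^Tm_u^{q-1}\dd u\Big)^{p-1}\le CI_te^{-A_t} .
$$
By \eqref{eq:dom}, $(Y_t/m_t)^{1/p}(X_T-X_t)\to0$ in $L^p(Q)$. Minkowski's inequality now yields
$$
\Tr_Y(X)=\lim_{t\to T}\int\frac{Y_t}{m_t}X_t^p\dd Q=\lim_{t\to T}\int\frac{Y_t}{m_t}X_T^p\dd Q .
$$
By Fatou's lemma the last limit is at least $\int X_T^p\theta\dd Q$. If this integral is finite, equality follows from \eqref{eq:dom} and dominated convergence, because $X$ is bounded. So $Y$ has the terminal datum $\theta Q$.
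\end{proof}

The existence part uses two known facts on bounded solutions, from \cite[Theorem 2.3]{Ko} and \cite[Lemma 3]{BH} respectively, and a stability estimate.

\begin{lem}\label{lem:known}
Consider, on a compact time interval, generators $f,f'$ which are continuous in $(y,z)\in\R\times\R^d$ and bounded in absolute value by $C(1+|z|^2)$.
\begin{itemize}
\item[(i)] For bounded $\xi$, the BSDE with parameters $(\xi,f)$ has a bounded solution which dominates every bounded solution with parameters $(\xi',f')$, whenever $\xi'\le\xi$ and $f'\le f$.
\item[(ii)] The limit of an increasing, uniformly bounded sequence of solutions with generator $f$ is a solution with generator $f$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:stab}
Let $c'>0$ and $t\le T$. Let $W\ge0$ be a bounded continuous semimartingale on $[0,t]$ with
\begin{equation}\label{eq:sub}
\mathrm{d}W_u\ge(c'W_u^q-\beta W_u-\gamma|H_u|)\dd u+H_u\cdot\mathrm{d}B_u .
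\end{equation}
Then, with $C$ independent of $W$ and $t$,
$$
\E W_s^2\le C\big(\delta^2+\delta^{-1/(q-1)}\E W_t\big),\qquad\delta>0,\ 0\le s\le t-\delta .
$$
\end{lem}

\begin{proof}
Proposition \ref{pro:est} applies to $W$, with other constants. By \eqref{eq:KO}, and by \eqref{eq:weighted} with $X=1$ and $\eps=1/2$,
$$
W_{t-\delta}\le\min\big\{\Lambda\delta^{-1/(q-1)},\,2\E_{t-\delta}W_t\big\}+C\delta .
$$
Squaring gives the assertion for $s=t-\delta$. By It\^o's formula, $e^{(2\beta+\gamma^2)u}W_u^2$ is a submartingale, which gives it for smaller $s$.
\end{proof}

\begin{proof}[Proof of the existence assertions of Theorem \ref{thm:main}]
We first prove (ii). Put $L_j:=j+2KT$. Let $Y^j$ be given by Lemma \ref{lem:known}(i) on $[0,T]$, for the terminal value $\xi\wedge j$ and the generator $f(t,y,z):=g(t,y^+\wedge L_j,z)$. Taking $\xi'=0$ and $f'=f-g(\cdot,0,0)$ shows that $Y^j\ge0$. Since $f\le K(2+|z|^2)$, the process $\exp(2K(Y^j_t+2Kt))$ is a submartingale, so $Y^j\le L_j$. Hence $Y^j$ solves \eqref{eq:bsde}. It also solves the equation truncated at $L_{j+1}$, so $Y^j\le Y^{j+1}$. By \eqref{eq:KO2} and Lemma \ref{lem:known}(ii), $Y:=\lim_jY^j$ is a solution. Proposition \ref{pro:trace}(ii) gives
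$$
\Tr_Y(X)=\lim_{j\to\infty}\E[(\xi\wedge j)X_T^p]=\E[\xi X_T^p] .
$$

Now assume (H2) and let $\mu=\theta Q\in\M$. The measures $Q_j:=(\theta\wedge j)Q$ have finite energy, and their density processes $m^j$ increase with $j$. Choose $t_k\uparrow T$ and constants $N_k$ with $\E(m^k_{t_k}-N_k)^+\le1/k$. For $k\ge j$, let $(Y^{j,k},Z^{j,k})$ be the bounded solution on $[0,t_k]$ with terminal value $m^j_{t_k}\wedge N_k$. It exists as above. As $g$ is Lipschitz on bounded sets of $y$, it is unique and nondecreasing in $j$, by the classical comparison theorem.

Fix $j$. From \eqref{eq:weighted} with $X=1$ we obtain $Y^{j,k}\le C(1+m^j)$ and $\E\int_0^{t_k}|Z^{j,k}|^r\dd u\le C$, uniformly in $k$. Since $|g|\le C(1+y^q+|z|)$, for $s\le t_k$,
$$
\E\int_s^{t_k}|g(u,Y^{j,k}_u,Z^{j,k}_u)|\dd u\le\rho(s):=C\,\E\int_s^T(1+m^j_u)^q\dd u+C(T-s)^{1-1/r},
$$
and $\rho(s)\to0$ as $s\to T$. Taking conditional expectations in the equation, we find
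\begin{equation}\label{eq:close}
\E|Y^{j,k}_s-m^j_s|\le\rho(s)+1/k .
\end{equation}
By Tanaka's formula and the inequality $|y^q-y'^q|\ge|y-y'|^q$, the process $|Y^{j,k}-Y^{j,l}|$ satisfies \eqref{eq:sub} with $c'=\underline\eta$. Lemma \ref{lem:stab} and \eqref{eq:close} give, for $s+\delta\le t<T$,
$$
\limsup_{k,l\to\infty}\E|Y^{j,k}_s-Y^{j,l}_s|^2\le C\big(\delta^2+\delta^{-1/(q-1)}\rho(t)\big) .
$$
Letting $t\to T$ and then $\delta\to0$, we see that $Y^{j,k}_s$ converges in $L^2$ for every $s<T$. By \eqref{eq:KO}, for large $k$ the processes $Y^{j,k}$ are uniformly bounded on $[0,s]$, so they solve one and the same Lipschitz BSDE there. By the classical $L^2$ stability estimate, they converge to a solution $Y^j$.

By \eqref{eq:close}, $\E|Y^j_s-m^j_s|\to0$ as $s\to T$. Hence
$$
\Tr_{Y^j}(X)=\lim_{s\to T}\E[m^j_sX_s^p]=\lim_{s\to T}\int X_s^p\dd Q_j=\int X_T^p\dd Q_j .
$$
The sequence $Y^j$ is nondecreasing. As in the proof of (ii), its limit is a solution, and its terminal datum is $\mu$ by Proposition \ref{pro:trace}(ii).
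\end{proof}

For the uniqueness part we need elements of $\W$ adapted to a given solution.

\begin{lem}\label{lem:weight}
Let $V\ge0$ be a continuous semimartingale on $[0,T)$, and let $a$ be progressively measurable with $0\le a\le CV^{q-1}$. Assume that $\mathrm{d}V\le(aV+C)\dd t+\mathrm{d}M$. Then for every $\kappa>1$,
$$
X:=\exp\Big(-\frac\kappa p\int_0^\cdot a_u\dd u\Big)\in\W\qquad\text{and}\qquad\sup_{t<T}\E[V_tX_t^p]<\infty .
$$
\end{lem}

\begin{proof}
The process $V_tX_t^p+(\kappa-1)\int_0^ta_uV_uX_u^p\dd u-Ct$ is a local supermartingale bounded from below, hence a supermartingale. This bounds $\E[V_tX_t^p]$ and $\E\int_0^Ta_uV_uX_u^p\dd u$. Since $(p-1)(q-1)=1$, we have $|\dot X|^p=(\kappa/p)^pa^pX^p\le CaVX^p$.
\end{proof}

\begin{proof}[Proof of the uniqueness and comparison assertions of Theorem \ref{thm:main}]
Assume (H2), and let $(Y,Z)$ and $(Y',Z')$ be solutions. It is clear that $Y\le Y'$ implies $\Tr_Y\le\Tr_{Y'}$. We prove the converse, which contains the uniqueness. So suppose that $\Tr_Y\le\Tr_{Y'}$ on $\W$.

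Let $V:=\varphi_{-1/2}(Y')$. We have $Y'\le V$ and, by concavity, $\varphi'_{-1/2}(Y')Y'\le V$. Also $h\ge-\beta y-\gamma|z|$. It\^o's formula and Lemma \ref{lem:phi}(ii), with $\delta=(q^{1/4}-1)\underline\eta$, give
$$
\mathrm{d}V\le\big(\eta(Y')^{q-1}V+\delta(Y')^q+C\big)\dd t+\mathrm{d}M\le\big(q^{1/4}\eta(Y')^{q-1}V+C\big)\dd t+\mathrm{d}M .
$$
By Lemma \ref{lem:weight} with $\kappa=q^{1/4}$, the process $X$ defined by
$$
X_t^p:=\exp\Big(-\sqrt q\int_0^t\eta_u(Y'_u)^{q-1}\dd u\Big)
$$
belongs to $\W$, and $\Tr_Y(X)\le\Tr_{Y'}(X)<\infty$. Let $n$ and $n'$ be the corresponding martingales from Proposition \ref{pro:trace}(iii). Applying the hypothesis to $\one_G\chi_sX$ shows that $n\le n'$. Therefore $W:=(Y-Y')^+X^p$ satisfies
\begin{equation}\label{eq:Wto0}
\E W_t\le\E|Y_tX_t^p-n_t|+\E|Y'_tX_t^p-n'_t|\longrightarrow0\qquad(t\to T).
\end{equation}

For $y\ge y'\ge0$, the difference $y^q-y'^q$ is at least $qy'^{\,q-1}(y-y')$ and at least $(y-y')^q$. Averaging with the weights $q^{-1/2}$ and $1-q^{-1/2}$, we get
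$$
y^q-y'^q-\sqrt q\,y'^{\,q-1}(y-y')\ge(1-q^{-1/2})(y-y')^q .
$$
Since $X\le1$, we also have $X^p((Y-Y')^+)^q\ge W^q$. Tanaka's formula now shows that $W$ satisfies \eqref{eq:sub}, with $c'=(1-q^{-1/2})\underline\eta$ and $H=\one_{\{Y>Y'\}}X^p(Z-Z')$. By Lemma \ref{lem:stab} and \eqref{eq:Wto0}, $\E W_s^2\le C\delta^2$ whenever $0<\delta<T-s$. Thus $W=0$. As $X>0$ on $[0,T)$, this means $Y\le Y'$.
\end{proof}

\begin{rmk}
Assume (H2). By Fatou's lemma and Theorem \ref{thm:main}(iii), every solution with $\liminf_{t\to T}Y_t\ge\xi$ dominates $Y^{\xi\PP}$. So $Y^{\xi\PP}$ is the minimal solution of \cite{Po,KP}. The proof also shows that every solution is an increasing limit of solutions with $\E\int_0^TY_t^q\dd t<\infty$. This is the counterpart on path space of the $\sigma$-moderateness theorems of \cite{Ms,Ma,GV}.
\end{rmk}

\begin{rmk}
Singular measures are needed in $\M$, and the limit of a solution does not determine it. Let $t_k:=T(1-2^{-k})$. Let $G_k$ be events depending on the increments of $B$ on $[t_k,t_{k+1}]$, with $\PP(G_k)=\lambda\in(2^{-1/(q-1)},1)$. The martingale with $m_{t_k}=\lambda^{-k}\one_{G_0\cap\dots\cap G_{k-1}}$ tends to $0$. Since $\E m_{t_k}^q=\lambda^{-k(q-1)}$, its measure $Q$ has finite energy. Under (H2), \eqref{eq:close} shows that $Y^Q_t\to0$ in probability, whereas $\E Y^Q_t\to1$.
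\end{rmk}

\section{Attainment of the terminal value}

Let $\xi\in[0,\infty]$ be a random variable. We say that $\xi$ is \emph{attained} if some solution satisfies $\lim_{t\to T}Y_t=\xi$ a.s. Let $R(\xi)$ be the essential union of the events $\{\zeta>0\}$, taken over all $\zeta\in\B$ with $\E[\xi\zeta^p]<\infty$. Note that $R(\xi)\subset\{\xi<\infty\}$. Throughout this section, events are compared up to null sets.

\begin{thm}\label{thm:limit}
Let $g$ satisfy {\rm(H1)}. Every solution has an almost sure limit $Y_T\in[0,\infty]$. Moreover:
\begin{itemize}
\item[(i)] If $Y$ has the terminal datum $\xi\PP$, then $Y_T=\xi$ on $R(\xi)$ and $Y_T=\infty$ outside $R(\xi)$.
\item[(ii)] The following are equivalent: $\xi$ is attained; condition \eqref{eq:crit} holds; $R(\xi)=\{\xi<\infty\}$.
\end{itemize}
\end{thm}

The next lemma links the two spaces of the Introduction. For $p=2$, conditions of this type appear in \cite{BSV,BZ}.

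\begin{lem}\label{lem:besov}
We have $\B=\{X_T:X\in\W\}$. With $t_k:=T(1-2^{-k})$, condition \eqref{eq:besov} is equivalent to
\begin{equation}\label{eq:series}
\sum_{k\ge0}2^{k(p-1)}\E|\zeta-\E_{t_k}\zeta|^p<\infty .
\end{equation}
\end{lem}

\begin{proof}
For any $\F_t$-measurable $\zeta'$ we have $\|\zeta-\E_t\zeta\|_p\le2\|\zeta-\zeta'\|_p$. In particular $\|\zeta-\E_t\zeta\|_p\le2\|\zeta-\E_s\zeta\|_p$ for $s\le t$, which gives the equivalence. If $\zeta=X_T$ with $X\in\W$, then $\|\zeta-\E_t\zeta\|_p\le2\int_t^T\|\dot X_u\|_p\dd u$, and \eqref{eq:besov} follows from Hardy's inequality.

Conversely, let $\zeta\in\B$. Let $X$ be affine on each $[t_k,t_{k+1}]$, with $X_0=\E\zeta$ and $X_{t_{k+1}}=\E_{t_k}\zeta$. Then $X$ is adapted, bounded and nonnegative, $X_T=\zeta$, and
$$
\E\int_0^T|\dot X_u|^p\dd u\le C\sum_{k\ge1}2^{k(p-1)}\E|\E_{t_k}\zeta-\E_{t_{k-1}}\zeta|^p .
$$
By Jensen's inequality and \eqref{eq:series}, this is finite.
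\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $Y$ be a solution and $V:=1+\varphi_{-1/2}(Y)$. The lower bound in (H1) and Lemma \ref{lem:phi} give $\mathrm{d}V\le C_1V^q\dd t+\mathrm{d}M$ for some $C_1>0$. By It\^o's formula, $V_t^{1-q}+(q-1)C_1t$ is a bounded submartingale. Hence $Y_T$ exists. By Lemma \ref{lem:weight}, the process
$$
X^*:=\exp\Big(-\frac{2C_1}p\int_0^\cdot V_u^{q-1}\dd u\Big)
$$
belongs to $\W$, and $\Tr_Y(X^*)<\infty$. Fatou's lemma gives $\E[Y_T(X^*_T)^p]<\infty$. Since $X^*_T>0$ wherever the path of $Y$ is bounded, we conclude that
\begin{equation}\label{eq:reg}
\{X^*_T>0\}=\{Y_T<\infty\} .
\end{equation}

(i) Let $\zeta\in\B$ with $\E[\xi\zeta^p]<\infty$, and write $\zeta=X_T$ with $X\in\W$. The martingale of Proposition \ref{pro:trace}(iii) is then $n_s=\E_s[\xi\zeta^p]$. So $Y_tX_t^p\to\xi\zeta^p$ in $L^1$, and $Y_T=\xi$ on $\{\zeta>0\}$. Hence $Y_T=\xi$ on $R(\xi)$. On the other hand, $\E[\xi(X^*_T)^p]=\Tr_Y(X^*)<\infty$. By \eqref{eq:reg} and Lemma \ref{lem:besov}, $\{Y_T<\infty\}\subset R(\xi)$.

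(ii) If $Y_T=\xi$, then $\zeta=X^*_T$ satisfies \eqref{eq:crit}. Condition \eqref{eq:crit} implies $R(\xi)=\{\xi<\infty\}$. If this equality holds, the solution given by Theorem \ref{thm:main}(ii) tends to $\xi$, by (i).
\end{proof}

We give three applications, all under (H1). The first identifies the optimal moment condition.

\begin{cor}\label{cor:law}
Let $\nu$ be a probability measure on $[0,\infty]$. If $\nu$ has finite mean, every $\xi$ with law $\nu$ is attained. Otherwise there is a $\xi$ with law $\nu$ for which $R(\xi)$ is null. This $\xi$ is not attained, unless $\nu=\delta_\infty$.
\end{cor}

\begin{proof}
In the first case take $\zeta=1$. In the second case, choose $N_k$ with $2^{-k}\int(x\wedge N_k)\,\nu(\mathrm{d}x)\ge k$, and then $s_1<s_2<\dots\uparrow T$ with $N_k(T-s_k)^{p-1}\le1$. From the increments of $B$ on $[s_k,s_{k+1}]$, build a variable $\xi_k$ with law $\nu$ and an independent event $G_k$ of probability $1/(2^k-1)$. Let $J$ be the last $k$ for which $G_k$ occurs. Then
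$$
\PP(J\le k)=\prod_{j>k}\frac{1-2^{1-j}}{1-2^{-j}}=1-2^{-k},
$$
and $\xi:=\xi_J$ has law $\nu$. The variable $\theta_k:=(\xi_k\wedge N_k)\one_{\{J=k\}}\le\xi$ is independent of $\F_{s_k}$, and $\E\theta_k\ge k$. For $X\in\W$, H\"older's inequality gives
$$
k\,\E X_{s_k}^p\le\E[\theta_kX_{s_k}^p]\le2^p\big(\E[\xi X_T^p]+N_k\E|X_T-X_{s_k}|^p\big)\le2^p\Big(\E[\xi X_T^p]+\E\int_0^T|\dot X_u|^p\dd u\Big).
$$
Letting $k\to\infty$, we see that $\E[\xi X_T^p]<\infty$ forces $X_T=0$.
\end{proof}

The second application is a sharp integral test for the set on which $\xi$ is infinite.

\begin{cor}\label{cor:test}
Let $A:=\{\xi=\infty\}$, and assume that $\E[\xi\one_{A^c}]<\infty$.
\begin{itemize}
\item[(i)] If $\int_0^T(T-t)^{-p}\,\E\big[\PP(A|\F_t)\PP(A^c|\F_t)\big]\dd t<\infty$, then $\xi$ is attained.
\item[(ii)] Let $t_k:=T(1-2^{-k})$. Suppose that $\PP(A)<1$ and $A=\bigcup_kG_k$, where $G_k$ depends on the increments of $B$ on $[t_k,t_{k+1}]$. Then the condition in {\rm(i)} is also necessary, and it is equivalent to $\sum_k2^{k(p-1)}\PP(G_k)<\infty$.
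\end{itemize}
\end{cor}

\begin{proof}
(i) For $\zeta:=\one_{A^c}$ we have $\E|\zeta-\E_t\zeta|^p\le\E|\zeta-\E_t\zeta|=2\E[\PP(A|\F_t)\PP(A^c|\F_t)]$. So \eqref{eq:crit} holds.

(ii) For $t\ge t_k$, the event $\bigcup_{j<k}G_j$ belongs to $\F_t$, so $\E|\one_A-\E_t\one_A|\le2\sum_{j\ge k}\PP(G_j)$. Hence convergence of the series implies the condition in (i). Now suppose that $\xi$ is attained, and take $\zeta$ as in \eqref{eq:crit}. It vanishes on $G_k$, which is independent of $\F_{t_k}$. Therefore
$$
\PP(G_k)(\E\zeta)^p\le\E[\one_{G_k}(\E_{t_k}\zeta)^p]\le\E|\zeta-\E_{t_k}\zeta|^p .
$$
Since $\E\zeta>0$, the series converges by \eqref{eq:series}.
\end{proof}

The third application concerns path functionals. It needs no ellipticity, no Markov property and no restriction on $q$. Let $S$ be an $\R^n$-valued It\^o process on $[0,T]$ with $\mathrm{d}S=b\dd t+\sigma\dd B$. Assume that $|b_t|+|\sigma_t|\le\psi(\sup_{u\le t}|S_u|)$ for a nondecreasing finite function $\psi$. We equip $C([0,T];\R^n)$ with the uniform norm.

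\begin{cor}\label{cor:paths}
Let $O\subset C([0,T];\R^n)$ be open. Suppose that $\xi=\infty$ on $\{S\notin O\}$, and that every point of $O$ has an open neighbourhood $O'$ with $\E[\xi\one_{\{S\in O'\}}]<\infty$. Then $\xi$ is attained. This applies to $\xi=\Phi(S)$ for every continuous $\Phi$ with values in $[0,\infty]$. It also applies to $\xi=\infty\cdot\one_{\{S\in F\}}$ if $F$ is closed or $\PP(S\in\partial F)=0$.
\end{cor}

\begin{proof}
Countably many of the sets $O'$ cover $O$. It therefore suffices to show that $\{S\in O'\}\subset R(\xi)$ for each of them. Fix rationals $s<T$ and $\rho,N>0$. Let $G\in\F_s$ be the event that the stopped path $S_{\cdot\wedge s}$ has norm at most $N$ and lies at distance greater than $\rho$ from the complement of $O'$. Let $\tau:=\inf\{t\in[s,T]:|S_t-S_s|=\rho\}$, with $\inf\emptyset=\infty$. The countably many events $G\cap\{\tau>T\}$ have union $\{S\in O'\}$.

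On $G$, and for $s\le t<\tau\wedge T$, the coefficients of $S$ are bounded. By It\^o's formula, the process $V_t:=(\rho^2-|S_t-S_s|^2)^{-2/(q-1)}$ satisfies $\mathrm{d}V\le C_1V^q\dd t+\mathrm{d}M$ there. Put $\widetilde X_t:=\exp(-\frac{2C_1}p\int_s^tV_u^{q-1}\dd u)$. Then
$$
\one_G\Big(V_t\widetilde X_t^p+C_1\int_s^tV_u^q\widetilde X_u^p\dd u\Big)
$$
is a nonnegative local supermartingale on $[s,\tau\wedge T)$ with bounded initial value. Hence the derivative of $\one_G\widetilde X$ is in $L^p(\mathrm{d}\PP\times\mathrm{d}t)$, and $V\widetilde X^p$ has bounded paths on $G$. As $V\to\infty$ at $\tau$, we get $\widetilde X\to0$ at $\tau$ on $G\cap\{\tau\le T\}$. Extend $\widetilde X$ by $0$ after $\tau$. Then $X:=\one_G\chi_s\widetilde X$ belongs to $\W$, and $\{X_T>0\}=G\cap\{\tau>T\}\subset\{S\in O'\}$. Thus $\E[\xi X_T^p]<\infty$, and $G\cap\{\tau>T\}\subset R(\xi)$.
\end{proof}

\begin{rmk}
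The bound $2q/(q+1)$ in (H1) cannot be increased. Let $g=|z|^r-y^q$ with $r>2q/(q+1)$, and put $r':=r/(r-1)$, so that $r'<2p$. For large $k$ define
$$
N_k:=2^k,\qquad\delta_k:=\tfrac18N_k^{1-q},\qquad b_k:=k\delta_k^{-1/2},\qquad A_k:=\{B^1_T-B^1_{T-\delta_k}>b_k\delta_k\} .
$$
Since $\PP(A_k)\le e^{-k^2/2}$, the variable $\xi:=\sum_kN_k\one_{A_k}$ has moments of all orders. Suppose that a solution tends to $\xi$. Give $B^1$ the drift $b_k$ on $[T-\delta_k,T]$ by Girsanov's theorem. Under the new measure, $A_k$ has conditional probability $1/2$ given $\F_{T-\delta_k}$. Since $|z|^r\ge b_kz_1-b_k^{r'}$, the drift of $Y\wedge N_k$ on this interval is at most $N_k^q+b_k^{r'}$. Hence
$$
Y_{T-\delta_k}\ge\tfrac12N_k-\tfrac18N_k-k^{r'}\delta_k^{1-r'/2} .
$$
The right-hand side tends to infinity because $(q-1)(r'/2-1)<1$. This contradicts $Y_T=\xi<\infty$, so $\xi$ is not attained.
\end{rmk}

\end{document}
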